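\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Bcom}{B_{\mathrm{com}}}
\newcommand{\Ecom}{E_{\mathrm{com}}}
\newcommand{\KOcom}{KO_{\mathrm{com}}}
\newcommand{\rKOcom}{\widetilde{KO}_{\mathrm{com}}}
\newcommand{\rKO}{\widetilde{KO}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\kR}{k\mathbb{R}}
\newcommand{\bR}{\mathbf{R}}
\def\co{\colon\thinspace}

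\begin{document}

\begin{abstract}
For every connected finite CW complex $X$, we show that the forgetful map from real commutative $K$--theory to $KO(X)$ has a natural multiplicative section, and that each class in its kernel comes from a commutative cocycle on the trivial bundle of rank $\dim X$. This rank is optimal in every dimension greater than one, and is obtained from a sharp stability theorem for the spaces $\Bcom O(n)$. Up to dimension seven, we describe the whole ring in terms of $KO(X)$ and mod $2$ cohomology. These results extend the theorems of Ramras and Villarreal on surfaces.
\end{abstract}

\title[Commutative cocycles on finite complexes]{Commutative cocycles of minimal rank and real commutative $K$--theory of finite complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55N15; Secondary 55R35, 55P91}
\keywords{Commutative $K$--theory, commuting matrices, homotopical stability}
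\maketitle

\tableofcontents

\section{Introduction}

Throughout, let $X$ be a connected finite CW complex of dimension $d\geq 1$. The real commutative $K$--theory ring $\KOcom(X)$ of \cite{AG,AGLT} is built from vector bundles over $X$ whose transition functions commute with one another. Discarding the transition functions gives a ring homomorphism $\iota_*\co\KOcom(X)\to KO(X)$, whose kernel we denote by $I(X)$. Adem--G\'omez--Lind--Tillmann \cite{AGLT} proved that $\iota_*$ has an additive section.

For a closed connected surface $\Sigma$, Ramras and Villarreal \cite{RV} proved that $I(\Sigma)\cong\Z/2$, that its generator comes from a commutative $O(2)$--valued cocycle on the trivial bundle, and that there is an isomorphism of non-unital rings
\begin{equation}\label{eq:RV}
\rKOcom(\Sigma)\cong\rKO(\Sigma)\times I(\Sigma),\qquad I(\Sigma)^2=0.
\end{equation}
Gritschacher and Hausmann \cite{GH}, following Gritschacher \cite{Grthesis,Gr}, identified the representing space $\Bcom O$ in terms of connective Real $K$--theory $\kR$ and computed its homotopy ring. Their theorem decomposes $\rKOcom(X)$ additively into the groups $R^j(X)=\kR^{j\rho}(X)$, $j\geq1$, where $\rho$ is the regular representation of $C_2$. That decomposition is not multiplicative, and it gives no bound on the rank of a cocycle representing a given class.

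We extend both the ring splitting and the low-rank representatives of \cite{RV} to all $X$. In Theorem~\ref{thm:split} we construct a natural \emph{ring} homomorphism $\sigma\co KO(X)\to\KOcom(X)$ that splits $\iota_*$. Thus $\rKOcom(X)$ is the direct sum of a subring and an ideal,
\begin{equation}\label{eq:main}
\rKOcom(X)\cong\rKO(X)\ltimes I(X),\qquad I(X)=\bigoplus_{j=2}^d R^j(X)\beta_j,
\end{equation}
with explicit formulas for all products. In Theorem~\ref{thm:rank} we show that every element of $I(X)$ comes from a commutative $O(d)$--valued cocycle on the trivial bundle, and that for each $d\geq2$ there is a closed $d$--manifold on which no smaller rank suffices. No multiplicative section is a map of cohomology theories (Proposition~\ref{prop:nostable}).

For $d\leq7$ we eliminate $\kR$ from the answer. By Theorem~\ref{thm:seven}, a class is then determined by its underlying stable bundle $a$, the stable bundle $b$ of its point-wise inverse, and characteristic classes $c_j\in H^j(X;\F_2)$. The only relations are
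\[
c_1=w_1(a)=w_1(b),\qquad c_2=w_2(a+b),
\]
and the $c_j$ multiply like the coefficients of a divided power series. It follows that \eqref{eq:RV} holds for every $2$--complex, and that it holds for a $3$--complex exactly when the cup product $H^1\otimes H^2\to H^3$ vanishes mod $2$ (Corollary~\ref{cor:three}). The description by triples fails for $S^8$. In higher dimensions we express the summands $R^j(X)$ in classical terms only up to a long exact sequence (Lemma~\ref{lem:Rj}).

The bound on the rank rests on Theorem~\ref{thm:stab}, which says that
\[
\Bcom O(n)\longrightarrow\Bcom O(n+1)
\]
is $n$--connected and not $(n+1)$--connected. Ramras--Villarreal \cite{RV} had shown that this map is $2$--connected for $n\geq2$, and Ramras--Stafa \cite{RS} proved rational homological stability results for spaces of commuting elements. Our proof starts from the configuration space model of Segal \cite{Segal} used in \cite{GH}, and from its rank filtration, for which see \cite{Miller,AGG,Grrank}. We bound the compactly supported cohomology of the strata by ordering eigenvalues, in the manner of Fox and Neuwirth \cite{FN}. One consequence is that every real vector bundle of rank at least $d$ has a commutative trivialization. Villarreal \cite{V} proved this for oriented bundles of any rank when $d\leq3$. Some restriction on the rank is needed, since the tautological bundle over $\mathrm{Gr}_2(\R^4)$ has no commutative trivialization \cite{AGV}.

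\begin{remark}
Theorem~\ref{thm:stab} also shows that $\Bcom U(n)\to\Bcom U(n+1)$ is $(2n+1)$--connected, which is again optimal. Gritschacher \cite{Gr} had shown that $\Bcom U(2)\to\Bcom U$ is $4$--connected, and D\u{a}d\u{a}rlat--N\'emethi \cite{DN} obtained the range $2\lfloor n/3\rfloor$ for the complex configuration spaces of an arbitrary connected finite complex.
\end{remark}

\section{Transitionally commutative structures and labelled configurations}\label{sec:TC}

For a compact Lie group $G$, write $C_p(G)$ for the space of commuting $p$--tuples in $G$. These spaces form a proper simplicial subspace of the nerve of $G$ \cite[Appendix]{AG}, with realization $\Bcom G$ \cite{ACT}. The homotopy fiber of the inclusion $\iota\co\Bcom G\to BG$ is denoted $\Ecom G$. Raising all entries to the $k$th power defines $\phi^k\co\Bcom G\to\Bcom G$ for each $k\in\Z$.

A \emph{TC structure} on a $G$--bundle $E\to X$ is a homotopy class $[f]\in[X,\Bcom G]$ such that $\iota f$ classifies $E$. A cocycle $\alpha=\{\alpha_{ij}\}$ on an open cover of $X$ is \emph{commutative} if its values at each point commute. Together with a partition of unity, it defines a TC structure $[f_\alpha]$ on the associated bundle $E_\alpha$. The point-wise power $\alpha^k$ is a commutative cocycle, and $[f_{\alpha^k}]=[\phi^kf_\alpha]$; see \cite[Section 2]{RV}.

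The ring $\KOcom(X)$ is the Grothendieck ring of $\coprod_n[X,\Bcom O(n)]$ under block sum and Kronecker product. By \cite[Theorem 5.5]{AGLT}, it is additively $\Z\oplus\rKOcom(X)$, where the first summand records the rank and $\rKOcom(X)=[X,\Bcom O]$. Each $\phi^k$ acts on it as a ring endomorphism.

We will use the following form of the Adem--G\'omez correspondence between cocycles and maps \cite[Theorem 2.2]{AG}.

\begin{lemma}\label{lem:cocycle}
Every map $f\co X\to\Bcom G$ is homotopic to $f_\alpha$ for some commutative cocycle $\alpha$.
\end{lemma}

\begin{proof}
Cocycles pull back, so we may assume that $X$ is a simplicial complex. Let $S$ be the simplicial set whose $p$--simplices are the maps $u\co\Delta^p\to C_p(G)$. Since $C_\bullet(G)$ is proper, $[t,u]\mapsto[t,u(t)]$ is a weak equivalence $|S|\to\Bcom G$. After subdividing $X$ and ordering its vertices, we may therefore assume that $f$ comes from a simplicial map $X\to S$. This assigns to each simplex $(i_0<\dots<i_p)$ a function $(\alpha_{i_0i_1},\dots,\alpha_{i_{p-1}i_p})$ from that simplex to $C_p(G)$. Define the remaining $\alpha_{i_ai_b}$ by the cocycle condition. Compatibility with the face maps says that these functions glue to a commutative cocycle $\alpha$ on the cover by open stars. Using the barycentric coordinates as partition of unity, we get $f_\alpha=f$.
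\end{proof}

\begin{definition}
Let $K$ be a space with an involution $z\mapsto\bar z$. A point of $F_n(K)$ is a finite configuration $\{(V_i,z_i)\}$, where $z_i\in K$ and $\C^n=\bigoplus_iV_i$ is an orthogonal decomposition. Labels $V_i$ at the same point of $K$ are added, and zero labels are omitted. We give $F_n(K)$ the quotient topology from the map
\[
q\co U(n)\times K^n\to F_n(K),\qquad (g,z_1,\dots,z_n)\mapsto\{(\C ge_i,z_i)\}.
\]
The group $C_2$ acts by $(V_i,z_i)\mapsto(\overline{V_i},\bar z_i)$. We write $F_n^\C(K)=F_n(K)$ and $F_n^\R(K)=F_n(K)^{C_2}$. If $K$ has a fixed basepoint $*$, adjoining $(\C e_{n+1},*)$ embeds $F_n(K)$ in $F_{n+1}(K)$.
\end{definition}

If $K\subset\C^N$ is closed and invariant under conjugation, the spectral theorem identifies $F_n^\K(K)$, for $\K=\R$ or $\C$, with the space of commuting $N$--tuples of normal matrices in $M_n(\K)$ whose joint spectrum lies in $K$. In this case $q$ is proper, so it restricts to a quotient map over every subset of $F_n(K)$. For example, $F_n(U(1)^p)=C_p(U(n))$.

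Let $P=BU(1)$ be the bar construction. It is an abelian topological group with an involution given by conjugation, and it carries the universal Real line bundle $L$. The next lemma is the finite rank version of an identification in \cite[Section 2]{GH}.

\begin{lemma}\label{lem:model}
There are homeomorphisms $\Bcom U(n)\cong F_n^\C(P)$ and $\Bcom O(n)\cong F_n^\R(P)$, compatible with stabilization. Block sum corresponds to union of configurations, Kronecker product to $\{(V_i\otimes V'_j,z_iz'_j)\}$, and $\phi^k$ to $\{(V_i,z_i^k)\}$. The Real vector bundle on $F_n(P)$ classified by $\iota$ has fiber $\bigoplus_iV_i\otimes L_{z_i}$.
\end{lemma}

\begin{proof}
The quotient maps $U(n)\times(U(1)^p)^n\to C_p(U(n))$ are simplicial, so they realize to a quotient map $U(n)\times P^n\to\Bcom U(n)$. Any finite set of points of $P$ can be written in the form $[t,\chi]$ with one common interior point $t$ of a simplex $\Delta^p$. For such a $t$ and any simplicial space $Y_\bullet$, the map $Y_p\to|Y_\bullet|$, $y\mapsto[t,y]$, is injective. Hence two points of $U(n)\times P^n$ have the same image in $\Bcom U(n)$ exactly when they define the same point of $C_p(U(n))=F_n(U(1)^p)$, that is, exactly when they have the same image in $F_n(P)$. This gives an equivariant homeomorphism, and we obtain the real case by taking fixed points. The other assertions can be checked in each simplicial degree, where a commuting tuple acts on its joint eigenspace $V_i$ through the corresponding element of $U(1)^p$.
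\end{proof}

There is a based $C_2$--homotopy equivalence $P\simeq\CP^\infty$, where $C_2$ acts on $\CP^\infty$ by conjugation (both spaces classify Real line bundles; see \cite[Section 2]{GH}). The functors $F_n^\K$ preserve equivariant homotopies, so we may use $\CP^\infty$ in place of $P$ to study stabilization.

\section{Stability}\label{sec:stab}

In this section $\K$ is $\R$ or $\C$, $\delta=\dim_\R\K$, and $G(n)$ is $O(n)$ or $U(n)$ accordingly.

\subsection{Spaces of normal matrices}

We say that a locally compact Hausdorff space $Z$ is \emph{$N$--deep} if $H^i_c(Z;\mathcal L)=0$ for all $i<N$ and every locally constant sheaf of abelian groups $\mathcal L$. For instance, $\R^N$ is $N$--deep. By a \emph{stratification} we mean a finite partition that can be ordered so that every initial union is closed.

\begin{lemma}\label{lem:deep}\
\begin{enumerate}
\item If $Z$ has a stratification with $N$--deep strata, then $Z$ is $N$--deep.
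\item If $f\co Z\to B$ is a map of locally compact Hausdorff spaces with $N$--deep fibers, then $Z$ is $N$--deep.
\item If $Z$ is $N$--deep, then $\R^e\times Z$ is $(N+e)$--deep.
\end{enumerate}
\end{lemma}

\begin{proof}
We use standard facts from \cite[Chapter II]{KS}. Part (1) follows from the long exact sequence of a closed subset and its complement. For (2), the stalk of $R^jf_!\mathcal L$ at $b$ is $H^j_c(f^{-1}(b);\mathcal L)$, so the $E_2$--term of the spectral sequence $H^i_c(B;R^jf_!\mathcal L)\Rightarrow H_c^{i+j}(Z;\mathcal L)$ vanishes for $j<N$. For (3), a locally constant sheaf on $\R^e\times Z$ is pulled back from $Z$, and then $H^i_c(\R^e\times Z;\mathcal L)\cong H_c^{i-e}(Z;\mathcal L)$.
\end{proof}

\begin{lemma}\label{lem:normal}
Let $\mathcal A=\prod_sM_{l_s}(\K_s)$ be a finite product, with each $\K_s$ equal to $\R$ or $\C$. The space of normal elements of $\mathcal A$ is $N$--deep for $N=\sum_sl_s\dim_\R\K_s$.
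\end{lemma}

\begin{proof}
First let $\mathcal A=M_l(\K)$. A normal matrix is uniquely a sum $H+S$, where $H$ is self-adjoint, $S$ is skew-adjoint, and $HS=SH$. Partition the normal matrices according to the sequence of multiplicities $(m_1,\dots,m_r)$ of the eigenvalues $\lambda_1<\dots<\lambda_r$ of $H$. Ordered by increasing $r$, this is a stratification. The eigenspaces of $H$ define a map from each stratum to a flag manifold. A point in a fiber of this map consists of the numbers $\lambda_1<\dots<\lambda_r$ and an arbitrary skew-adjoint operator on each eigenspace. So the fiber is a Euclidean space of dimension $\sum_i(1+\dim G(m_i))$. For all integers $m\geq1$ we have
\[
1+\tfrac12m(m-1)\geq m\qquad\text{and}\qquad 1+m^2\geq2m,
\]
so this dimension is at least $\delta l$. Now apply parts (2) and (1) of Lemma~\ref{lem:deep}. For general $\mathcal A$, take products of these strata and of these maps; the dimensions of the fibers add.
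\end{proof}

We give $\CP^m$ its usual conjugation-invariant cell decomposition $*\sqcup\C^1\sqcup\dots\sqcup\C^m$.

\begin{lemma}\label{lem:Zk}
The space $Z_k\subset F_k^\K(\CP^m)$ of configurations that avoid the basepoint is $\delta k$--deep.
\end{lemma}

\begin{proof}
For $\kappa=(k_1,\dots,k_m)$ with $\sum k_j=k$, let $Z_\kappa\subset Z_k$ consist of the configurations whose labels in the cell $\C^j$ have total dimension $k_j$. Ordered by increasing $\sum jk_j$, these subsets form a stratification, because the skeleta of $(\CP^m)^k$ are closed.

A point of $Z_\kappa$ amounts to an orthogonal decomposition $\K^k=W_1\oplus\dots\oplus W_m$ with $\dim W_j=k_j$, together with commuting normal operators $A_{j,1},\dots,A_{j,j}$ on each $W_j$. This description respects the topology. Indeed, for $\K=\C$ the space $q^{-1}(Z_\kappa)$ is the product of $U(k)$ with a union of open cells of $(\CP^m)^k$, all of the same dimension. That union is a topological disjoint union, and so $q^{-1}(Z_\kappa)$ maps continuously and properly onto the space of data just described. For $\K=\R$, take fixed points.

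Consider the map on $Z_\kappa$ that forgets the last operator $A_{j,j}$ for every $j$. Each nonempty fiber is the space of normal elements $\bigoplus_jA_{j,j}$ in the algebra $\mathcal A$ of operators that preserve each $W_j$ and commute with the $A_{j,i}$ for $i<j$. Decompose each $W_j$ according to the joint eigenvalues of these $A_{j,i}$. If $\K=\C$, each joint eigenvalue of multiplicity $l$ contributes a factor $M_l(\C)$ to $\mathcal A$. If $\K=\R$, a real joint eigenvalue contributes a factor $M_l(\R)$ acting on $\R^l$, and a conjugate pair of non-real ones contributes a factor $M_l(\C)$ acting on $\R^{2l}$. In both cases $\mathcal A\cong\prod_sM_{l_s}(\K_s)$ as $*$--algebras, with $\sum_sl_s\dim_\R\K_s=\delta k$. The fibers are thus $\delta k$--deep by Lemma~\ref{lem:normal}, and Lemma~\ref{lem:deep} completes the proof.
\end{proof}

\subsection{The connectivity of the stabilization maps}

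\begin{theorem}\label{thm:stab}
Let $n\geq1$. The inclusion $\Bcom O(n)\to\Bcom O(n+1)$ is $n$--connected, and the inclusion $\Bcom U(n)\to\Bcom U(n+1)$ is $(2n+1)$--connected. Neither bound can be improved for any $n$.
\end{theorem}

\begin{proof}
We first show that for each $m$, the space
\[
D_m=F^\K_{n+1}(\CP^m)\setminus F_n^\K(\CP^m)
\]
is $\delta(n+1)$--deep. For a configuration in $F^\K_{n+1}(\CP^m)$, let $W\subset\K^{n+1}$ be the sum of the labels away from the basepoint (when $\K=\R$, the real form of that sum). The configuration lies in $D_m$ exactly when $W\not\subset\K^n$. Stratify $D_m$ by $k=\dim W$, where $1\leq k\leq n+1$. The $k$th stratum is a fiber bundle over
\[
\mathrm{Gr}_k(\K^{n+1})\setminus\mathrm{Gr}_k(\K^n)
\]
with fiber $Z_k$, associated to the tautological bundle. The base is stratified by the Schubert cells with symbols $s_1<\dots<s_k=n+1$. Such a cell has dimension
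\[
e=\delta\sum_i(s_i-i)\geq\delta(n+1-k).
\]
Over this cell the bundle is $\R^e\times Z_k$, which is $\delta(n+1)$--deep by Lemmas~\ref{lem:deep}(3) and~\ref{lem:Zk}. By Lemma~\ref{lem:deep}(1), so is $D_m$.

Next we consider fundamental groups. The simplicial $1$--skeleton of $\Bcom G$ is the reduced suspension $\Sigma G$, so $\pi_1(\Bcom G)$ is generated by one loop for each non-identity component of $G$. Hence $\Bcom U(n)$ is simply connected, and $\pi_1(BO(1))\to\pi_1(\Bcom O(n))$ is surjective. The determinant shows that it is also injective. In both cases, stabilization is an isomorphism of finite fundamental groups.

By Lemma~\ref{lem:model} we may replace the pair $(\Bcom G(n+1),\Bcom G(n))$ by $(F^\K_{n+1}(\CP^\infty),F_n^\K(\CP^\infty))$. Let $(Y,Y')$ be the corresponding pair of universal covers, with projection $p$, and let $(Y_m,Y'_m)$ be the part lying over $(F^\K_{n+1}(\CP^m),F_n^\K(\CP^m))$. Embedding $\CP^m$ in $M_{m+1}(\C)$ as the orthogonal projections of rank one, we see that the latter pair is compact and semialgebraic. So $(Y_m,Y_m')$ is a compact polyhedral pair, and for $i<\delta(n+1)$,
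\[
\mathrm{Hom}\big(H_i(Y_m,Y'_m;\Z),\Q/\Z\big)\cong H^i(Y_m,Y'_m;\Q/\Z)\cong H^i_c\big(D_m;p_*(\Q/\Z)\big)=0.
\]
Thus $H_i(Y_m,Y_m';\Z)=0$ in this range. Passing to the colimit over $m$, the same holds for $(Y,Y')$. Both $Y$ and $Y'$ are simply connected, so the relative Hurewicz theorem shows that the inclusion is $(\delta(n+1)-1)$--connected.

Finally, the top Stiefel--Whitney or Chern class is non-zero on $\Bcom G(n+1)$, as one sees by restricting to the classifying space of the diagonal subgroup. It has degree $\delta(n+1)$ and vanishes on $\Bcom G(n)$. Hence the inclusion is not $\delta(n+1)$--connected.
\end{proof}

\begin{corollary}\label{cor:Ecom}
For $n\geq1$, the maps $\Bcom O(n)\to\Bcom O$ and $\Ecom O(n)\to\Ecom O$ are $n$--connected.
\end{corollary}

\begin{proof}
The first statement is immediate. For $G=O(n)$ or $O$ and $i\geq2$, the composite
\[
\pi_{i-1}(G)\to\pi_i(\Sigma G)\to\pi_i(\Bcom G)\to\pi_i(BG)
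\]
is an isomorphism (compare \cite[Theorem 6.3]{ACT}). So $\pi_i(\Ecom G)$ is a direct summand of $\pi_i(\Bcom G)$, naturally in $G$. Since $\iota$ is an isomorphism on $\pi_1$, we also find that $\Ecom G$ is simply connected. The second statement now follows from the first.
\end{proof}

\section{Real commutative $K$-theory of finite complexes: Additive structure}\label{sec:add}

The facts about $\kR$ that we use are collected in the Appendix. There we fix the Bott class $v$, which maps $R^{j+1}$ to $R^j$, and the orientation $x\in R^1(P)$ satisfying $L=1+vx$. We let $C_2$ act trivially on $X$, so that $R^0(X)=KO(X)$.

\subsection{Coordinates and power operations}

For a finite $C_2$--complex $Y$, let
\[
h(Y)=[Y_+,\kR\wedge P_+]^{C_2}=\bigoplus_{j\geq0}R^j(Y)\beta_j,
\]
where $\beta_j$ is dual to $x^j$. The group structure of $P$ makes $h(Y)$ a commutative ring. Put $\beta(t)=\sum_j\beta_jt^j$. Dualizing the formal group law gives $\beta(s)\beta(t)=\beta(s+t+vst)$, that is,
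\begin{equation}\label{eq:prod}
\beta_i\beta_j=\sum_{l=\max(i,j)}^{i+j}\frac{l!}{(l-i)!\,(l-j)!\,(i+j-l)!}\;v^{i+j-l}\beta_l .
\end{equation}

The first part of the next proposition is the theorem of Gritschacher--Hausmann \cite[Theorem 1.2]{GH} in the form we need; for the complex case see \cite{Gr}.

\begin{proposition}\label{prop:coord}
The ring $\KOcom(X)$ is naturally isomorphic to the subring $\Z\beta_0\oplus\bigoplus_{j=1}^dR^j(X)\beta_j$ of $h(X)$. For $\xi=\sum_j\xi_j\beta_j$ in this subring and $k\in\Z$, the rank of $\xi$ is $\xi_0$, and
\begin{equation}\label{eq:power}
\iota_*\phi^k(\xi)=\sum_{j\geq0}\binom kjv^j\xi_j\in KO(X).
\end{equation}
\end{proposition}

\begin{proof}
Given $f\co X\to\Bcom O(n)$, let $\theta(f)\in h(X)$ be the class of the equivariant map
\[
X\xrightarrow{f}F_n(P)\subset\kR(P_+)\longrightarrow\Omega^\infty(\kR\wedge P_+).
\]
By Lemma~\ref{lem:model} and (A1), $\theta$ respects sums and products, so it extends to a ring homomorphism on $\KOcom(X)$. The coordinate $\xi_0$ of $\theta(f)$ is obtained from the projection $P_+\to S^0$, and equals $n$. The remaining coordinates are obtained from $P_+\to P$, which turns $\theta(f)$ into the class of
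\[
X\to\Bcom O=\kR(P)^{C_2}\xrightarrow{\ \simeq\ }\big(\Omega^\infty(\kR\wedge P)\big)^{C_2}.
\]
Since $\KOcom(X)=\Z\oplus[X,\Bcom O]$ and $R^j(X)=0$ for $j>d$, this proves the first assertion.

For \eqref{eq:power}, embed $L^k$ equivariantly in $P\times\C^\infty$. For based $C_2$--spaces $K$, the rule $(V,y\wedge z)\mapsto(V\otimes L^k_z,y)$ defines a natural map $\lambda_K\co\kR(K\wedge P_+)\to\kR(K)$. By Lemma~\ref{lem:model}, $\lambda_{S^0}\circ f$ represents $\iota_*\phi^k[f]$. The composite of $\lambda_K$ with the assembly map $\kR(K)\wedge P_+\to\kR(K\wedge P_+)$ is tensor product with $L^k$. Letting $K$ run over representation spheres, we conclude that $\lambda$ induces the $\kR$--linear map $\kR\wedge P_+\to\kR$ corresponding to
\[
L^k=(1+vx)^k=\sum_j\binom kjv^jx^j\in R^0(P).
\]
This map sends $\beta_j$ to $\binom kjv^j$, as required.
\end{proof}

\begin{lemma}\label{lem:pairs}
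We have $I(X)=\bigoplus_{j=2}^dR^j(X)\beta_j$. The image of
\[
(\iota_*,\iota_*\phi^{-1})\co\rKOcom(X)\to\rKO(X)\times\rKO(X)
\]
consists of the pairs $(a,b)$ with $w_1(a)=w_1(b)$.
\end{lemma}

\begin{proof}
By \eqref{eq:power}, the pair $(a,b)$ associated to a class $\xi$ of rank zero satisfies
\begin{equation}\label{eq:ab}
a=v\xi_1,\qquad a+b=v^2(\xi_2-v\xi_3+v^2\xi_4-\cdots).
\end{equation}
Both statements now follow from Lemma~\ref{lem:Rj}(2).
\end{proof}

\subsection{Cocycles of minimal rank}

\begin{theorem}\label{thm:rank}\
\begin{enumerate}
\item Let $E\to X$ be a real vector bundle of rank $n\geq d$. Every $\xi\in\KOcom(X)$ with $\iota_*\xi=[E]$ is represented by a commutative $O(n)$--valued cocycle $\alpha$ with $E_\alpha\cong E$. If $n>d$, the TC structure $[f_\alpha]$ is determined by $\xi$.
\item Every element of $I(X)$ has the form $[f_\alpha]-d$, where $\alpha$ is a commutative $O(d)$--valued cocycle and $E_\alpha$ is trivial.
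\item For every $d\geq2$ there are a closed connected $d$--manifold $M$ and a class in $I(M)$ that is not of the form $[f]-n$ for any $f\co M\to\Bcom O(n)$ with $n<d$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $Q$ be the homotopy pullback of $BO(n)\to BO\leftarrow\Bcom O$. The natural map $\Bcom O(n)\to Q$ lies over $BO(n)$, and on homotopy fibers it is $\Ecom O(n)\to\Ecom O$. So it is $n$--connected by Corollary~\ref{cor:Ecom}. The bundle $E$ and the class $\xi-n$ give a map $X\to Q$, which lifts up to homotopy because $d\leq n$. By Lemma~\ref{lem:cocycle}, the lift comes from a commutative cocycle. If $d<n$, then $[X,\Bcom O(n)]\to[X,\Bcom O]$ is bijective, which gives uniqueness.

(2) For $y\in I(X)$, apply (1) to the trivial bundle of rank $d$ and the class $y+d$.

(3) We first find $M$ and $b\in\rKO(M)$ with $w_1(b)=0$ and $w_d(b)\neq0$. If $d$ is even, take $M=\RP^d$ and $b=d(\ell-1)$, where $\ell$ is the tautological line bundle. If $d$ is odd, take $M=\RP^{d-1}\times\RP^1$ and
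\[
b=(d-2)\ell_1+\ell_2+\ell_1\ell_2-d,
\]
where $\ell_1,\ell_2$ are the tautological line bundles of the factors. With $t_i=w_1(\ell_i)$, we have $w_1(b)=(d-1)t_1=0$ and $w_d(b)=t_1^{d-2}t_2(t_1+t_2)=t_1^{d-1}t_2\neq0$.

By Lemma~\ref{lem:pairs} there is a class $y\in I(M)$ with $\iota_*\phi^{-1}y=b$. If $y=[f]-n$ with $f\co M\to\Bcom O(n)$, then $b+n$ is the class of the rank $n$ bundle classified by $\iota\phi^{-1}f$. Since $w_d(b)\neq0$, this forces $n\geq d$.
\end{proof}

The cocycle constructed in \cite{RV} defines a trivial bundle, while its inverse does not. In the stable range, we can now say exactly how much inversion can change a bundle.

\begin{corollary}
Every real vector bundle of rank at least $d$ over $X$ has a commutative trivialization. If $E$ and $E'$ have the same rank $n>d$, there is a commutative cocycle $\alpha$ with $E_\alpha\cong E$ and $E_{\alpha^{-1}}\cong E'$ if and only if $w_1(E)=w_1(E')$.
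\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:pairs} with Theorem~\ref{thm:rank}(1), and recall that stably isomorphic bundles of rank $n>d$ are isomorphic.
\end{proof}

\section{Real commutative $K$-theory of finite complexes: Multiplicative structure}\label{sec:mult}

\subsection{A multiplicative splitting}

The summand $R^1(X)\beta_1$ is an additive complement to $I(X)$ in $\rKOcom(X)$, but it need not be a subring, since $\beta_1^2=v\beta_1+2\beta_2$. We obtain a different complement from Newton polynomials, as in the classical constructions of the Chern character and the Adams operations $\psi^k$.

For a Real vector bundle $E$ of constant rank over a finite $C_2$--complex $Y$, let $s_j(E)\in R^j(Y)$ be the $j$th Newton polynomial in the Chern classes of $E$, with $s_0(E)$ the rank. For a real vector bundle $E$ over $X$, put $s_j(E)=s_j(E\otimes\C)$.

\begin{theorem}\label{thm:split}
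The formula $\sigma(E)=\sum_js_j(E)\beta_j$ defines a natural ring homomorphism $\sigma\co KO(X)\to\KOcom(X)$, and
\[
\iota_*\phi^k\sigma=\psi^k\qquad\text{for all }k\in\Z.
\]
In particular $\iota_*\sigma$ is the identity, and $\rKOcom(X)$ is the direct sum of the subring $\sigma(\rKO(X))\cong\rKO(X)$ and the ideal $I(X)=\bigoplus_{j=2}^dR^j(X)\beta_j$. Products in $I(X)$, and the action of $\sigma(E)$ on $I(X)$, are given by \eqref{eq:prod}.
\end{theorem}

\begin{proof}
The formula defines an element $\sigma(E)\in h(Y)$ for every Real bundle $E$ over a finite $C_2$--complex $Y$, naturally in $Y$. When $Y=X$, this element lies in $\KOcom(X)$, since $s_0(E)$ is an integer.

Let $E$ and $E'$ be real bundles over $X$. By the splitting principle (A3), there is an equivariant map $Y\to X$, injective on each $R^j$ and hence on $h$, under which $E\otimes\C$ and $E'\otimes\C$ pull back to sums of Real line bundles $\bigoplus_aL_a$ and $\bigoplus_bL'_b$. Let $x_a$ and $x'_b$ be the first Chern classes of these line bundles. In $h(Y)$ we have $\sigma(E)=\sum_a\beta(x_a)$, so $\sigma$ is additive. The first Chern class of $L_a\otimes L_b'$ is $x_a+x_b'+vx_ax_b'$, and therefore
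\[
\sigma(E\otimes E')=\sum_{a,b}\beta(x_a+x'_b+vx_ax'_b)=\sum_{a,b}\beta(x_a)\beta(x'_b)=\sigma(E)\sigma(E').
\]
Also $\sigma(1)=\beta_0$. Thus $\sigma$ extends to a ring homomorphism on $KO(X)$. By \eqref{eq:power}, the pullback of $\iota_*\phi^k\sigma(E)$ to $R^0(Y)$ is
\[
\sum_a\sum_j\binom kjv^jx_a^j=\sum_a(1+vx_a)^k=\sum_aL_a^k,
\]
which is the pullback of $\psi^k(E)$. The last assertions follow from Proposition~\ref{prop:coord} and Lemma~\ref{lem:pairs}.
\end{proof}

\begin{remark}
For a real line bundle $\ell$, the standard TC structure $X\to BO(1)\subset P$ has coordinates $x(\ell\otimes\C)^j$, so it represents $\sigma(\ell)$. Hence $\sigma$ extends the section defined in \cite{RV} for surfaces other than $S^2$, whose $KO$--rings are generated by line bundles. By Theorem~\ref{thm:rank}, $\sigma$ also singles out a TC structure on every bundle $E$ of rank greater than $d$, and so identifies the set of all TC structures on $E$ with $I(X)$.
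\end{remark}

The additive section of \cite{AGLT} is an infinite loop map. We now show that a multiplicative section cannot be one. Here $ko\langle m\rangle$ denotes the $(m-1)$--connected cover of $ko$, and we deloop $\Bcom O$ by the spectrum $(\kR\wedge P)^{C_2}$.

\begin{proposition}\label{prop:nostable}
No map of spectra $s\co ko\langle1\rangle\to(\kR\wedge P)^{C_2}$ induces a multiplicative section of $\iota_*\co\rKOcom(X)\to\rKO(X)$ for all $X$.
\end{proposition}

\begin{proof}
Suppose that $s$ does. By the proof of Proposition~\ref{prop:coord}, the multiplicative operation $T=\iota_*\phi^6s$ is induced by a map of spectra $ko\langle1\rangle\to ko$. Let $g$ generate $\rKO(S^4)\cong\Z$, and write $s(g)=\sum_j\xi_j\beta_j$. Then $v\xi_1=g$ and $v^2\xi_2=\mu g$ for some $\mu\in\Z$. For $j\geq3$ the class $\xi_j$ is torsion by Lemma~\ref{lem:Rj}(3), so $v^j\xi_j=0$. By \eqref{eq:power}, $T(g)=Ng$ with $N=6+15\mu$, a non-zero multiple of $3$. Taking external powers of $g$ on $(S^4)^m$, we find that $T$ acts on $\pi_{4m}(ko)\cong\Z$ as multiplication by $N^m$ for all $m\geq1$.

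Fix $i\geq1$ and let $M=S^3\cup_{3^i}e^4$. By Adams \cite{Adams}, there is a stable map $\Sigma^{4r}M\to M$, with $r>0$, that induces an isomorphism in complex $K$--theory, and hence in $KO$--theory. Iterating it, we may assume $r\geq i$. It induces an isomorphism
\[
\pi_4(ko)/3^i=[M,ko\langle1\rangle]\longrightarrow[\Sigma^{4r}M,ko\langle1\rangle]=\pi_{4+4r}(ko)/3^i
\]
that commutes with $T$. So $N\equiv N^{1+r}\equiv0\pmod{3^i}$. Since $i$ is arbitrary, $N=0$, a contradiction.
\end{proof}

\subsection{Ring structure in dimensions at most seven}

Let $\Gamma(X)$ be the non-unital ring $\bigoplus_{j\geq1}H^j(X;\F_2)$ with the product
\[
(c*c')_l=\sum_{0<j<l}\binom lj\,c_j\smile c'_{l-j}.
\]
The Appendix provides multiplicative maps $\Phi\co R^j(X)\to H^j(X;\F_2)$ that vanish on multiples of $v$. For $\xi\in\rKOcom(X)$ we define characteristic classes
\[
\chi_j(\xi)=\Phi(\xi_j)\in H^j(X;\F_2).
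\]
Modulo $v$, formula \eqref{eq:prod} reads $\beta_i\beta_j=\binom{i+j}{i}\beta_{i+j}$. Hence $\chi=(\chi_j)_{j\geq1}$ is a ring homomorphism $\rKOcom(X)\to\Gamma(X)$.

\begin{theorem}\label{thm:seven}
If $d\leq7$, then $(\iota_*,\iota_*\phi^{-1},\chi)$ is an isomorphism of non-unital rings from $\rKOcom(X)$ onto
\[
\big\{(a,b,c)\in\rKO(X)\times\rKO(X)\times\Gamma(X)\;:\;c_1=w_1(a)=w_1(b),\ c_2=w_2(a+b)\big\}.
\]
For $X=S^8$ this homomorphism is not injective.
\end{theorem}

\begin{proof}
All three components are ring homomorphisms. Let $(a,b,c)$ be the image of $\xi$. By \eqref{eq:ab} and Lemma~\ref{lem:Rj}(2), we have $w_1(a)=\Phi(\xi_1)$, $w_1(a+b)=0$, and
\[
w_2(a+b)=\Phi(\xi_2-v\xi_3+\cdots)=\Phi(\xi_2).
\]
So the relations hold. A triple satisfying these relations amounts to an arbitrary choice of $a$, of a class $a+b$ with vanishing $w_1$, and of $c_3,\dots,c_7$. By Lemma~\ref{lem:Rj}(3), there are unique classes $\xi_j$ with $\Phi(\xi_j)=c_j$ for $j\geq3$. By Lemma~\ref{lem:Rj}(2), the equations \eqref{eq:ab} then have unique solutions $\xi_1$ and $\xi_2$. This proves bijectivity.

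By Lemma~\ref{lem:Rj}(1), $R^j(S^8)$ has rank one for $1\leq j\leq4$. So $\rKOcom(S^8)$ has rank at least four, while the target has rank two.
\end{proof}

\begin{corollary}\label{cor:three}
Let $d\leq3$. Then $(\chi_2,\chi_3)$ identifies $I(X)$ with $H^2(X;\F_2)\oplus H^3(X;\F_2)$, and for $\xi\in\rKOcom(X)$,
\[
\xi\cdot(y_2,y_3)=\big(0,\;w_1(\iota_*\xi)\smile y_2\big).
\]
In particular $I(X)^2=0$. The rings $\rKOcom(X)$ and $\rKO(X)\times I(X)$ are isomorphic if and only if $H^1(X;\F_2)\smile H^2(X;\F_2)=0$. This holds for every $2$--complex, and fails for every closed $3$--manifold with $H^1(X;\F_2)\neq0$.
\end{corollary}

\begin{proof}
The ideal $I(X)$ consists of the triples with $a=0$. Since $d\leq3$, the class $w_2$ gives a bijection from $\{b:w_1(b)=0\}=[X,BSO]$ to $H^2(X;\F_2)$. This proves the first claim. For $y\in I(X)$ we have $\chi_1(y)=0$, so $\chi_2(\xi y)=0$ and $\chi_3(\xi y)=3\chi_1(\xi)\chi_2(y)$, which is the stated formula.

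Write $A=\rKO(X)$ and $I=I(X)$; both are finite. Every class in $H^1(X;\F_2)$ is $w_1$ of a line bundle, so $\sigma(A)I$ is the subgroup spanned by $H^1\smile H^2$. If it vanishes, the splitting of Theorem~\ref{thm:split} is a direct product. Otherwise $\rKOcom(X)^2=\sigma(A^2)\oplus\sigma(A)I$ has more elements than $(A\times I)^2=A^2$, so the rings are not isomorphic. The statement about $3$--manifolds follows from Poincar\'e duality.
\end{proof}

For a closed connected surface, Corollary~\ref{cor:three} and Theorem~\ref{thm:rank}(2) give back the isomorphism \eqref{eq:RV} and the existence of a generating cocycle of rank two.

\appendix

\section{Connective Real $K$-theory}

\subsection{Standard facts}

Let $\rho$ denote $\C$ with the conjugation action of $C_2$. The commutative ring $C_2$--spectrum $\kR$ has underlying spectrum $ku$ and fixed point spectrum $ko$. For a $C_2$--space $Y$ we write $R^j(Y)=[Y_+,\Sigma^{j\rho}\kR]^{C_2}$. The graded ring $R^*(Y)$ is commutative, because the twist of $S^\rho\wedge S^\rho$ acts through an element of $\pi_0(ko)=\Z$ that is detected by its underlying degree. We use the following known results.

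\smallskip
\noindent(A1) \emph{Segal's model} (\cite{Segal}, \cite[Section 2]{GH}). For a based $C_2$--complex $K$, let $\kR(K)=\bigcup_nF_n(K)$. The spaces $\kR(S^V)$ form the spectrum $\kR$. Its addition is induced by orthogonal sum of labels, and its multiplication by tensor product of labels, using a real isometry $\C^\infty\otimes\C^\infty\to\C^\infty$. The assembly maps $\kR(S^V)\wedge K\to\kR(S^V\wedge K)$ form a stable equivalence. Inverting it gives a natural map $\kR(K)\to\Omega^\infty(\kR\wedge K)$, compatible with sums and products. This map is a $C_2$--equivalence when $K$ and $K^{C_2}$ are connected.

\smallskip
\noindent(A2) \emph{The Bott sequence} \cite{Dugger}. Let $v\in R^{-1}(\mathrm{pt})$ be the restriction of $L-1$ to $S^\rho=\CP^1$. There is a cofiber sequence $\Sigma^\rho\kR\xrightarrow{v}\kR\to H\underline{\Z}$.

\smallskip
It follows that $v\co R^1(Y)\to R^0(Y)$ is always injective, and that $L=1+vx$ for a unique $x\in R^1(P)$. This class is a Real orientation. Since $(1+vs)(1+vt)=1+v(s+t+vst)$, its formal group law is $s+t+vst$.

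\smallskip
\noindent(A3) \emph{Consequences of the orientation} (\cite{Araki}, \cite[Section 2]{HK}). The $\kR$--module $\kR\wedge P_+$ is free on classes $\beta_j$ of degree $j\rho$, $j\geq0$, dual to the powers $x^j$. Real vector bundles satisfy the projective bundle theorem, and have Chern classes in $R^*$ that obey the Whitney formula. In particular, pulling back to the flag bundle of a Real bundle is injective on $R^*$ and splits the bundle into Real line bundles.

\smallskip
\noindent(A4) \emph{Geometric fixed points} \cite{BG,Greenlees}. We have $\pi_*\Phi^{C_2}\kR=\F_2[U]$ with $|U|=4$. The orientation makes $\Phi^{C_2}\kR$ a module over $\Phi^{C_2}M\R=MO$, so it is a wedge of Eilenberg--Mac\,Lane spectra.

\subsection{The groups $R^j(X)$}

When the action on $X$ is trivial, $R^j(X)$ is represented by the spectrum $\bR_j=(\Sigma^{j\rho}\kR)^{C_2}$. Passing to geometric fixed points, and then to the zeroth Postnikov section of $\Phi^{C_2}\kR$, gives maps
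\[
\Phi\co\bR_j\longrightarrow\Sigma^j\Phi^{C_2}\kR\longrightarrow\Sigma^jH\F_2.
\]
Both steps are multiplicative, and $\Phi(v)=0$ because $H^{-1}(\mathrm{pt};\F_2)=0$. The homotopy groups of $\bR_j$ are known (see \cite{BG,GH}); we need the following form of the answer.

\begin{lemma}\label{lem:Rj}\
\begin{enumerate}
\item For $j\geq1$ there is a cofiber sequence
\[
ko\langle2j\rangle\longrightarrow\bR_j\longrightarrow\bigvee_{0\leq4i<j}\Sigma^{j+4i}H\F_2.
\]
In particular $\bR_j$ is $(j-1)$--connected, and $R^j(Y)=0$ for every $C_2$--complex $Y$ of dimension less than $j$.
\item The maps
\[
v\co R^1(X)\to\rKO(X),\qquad v^2\co R^2(X)\to\{b\in\rKO(X):w_1(b)=0\}
\]
are isomorphisms. They carry $\Phi$ to $w_1$ and $w_2$, respectively.
\item If $d\leq7$ and $j\geq3$, then $\Phi\co R^j(X)\to H^j(X;\F_2)$ is an isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The fiber of $\bR_j\to\Sigma^j\Phi^{C_2}\kR$ is the homotopy orbit spectrum of $\Sigma^{j\rho}\kR$, which is $(2j-1)$--connected. So this map is an isomorphism on $\pi_m$ for $m<2j$. By (A4), the Postnikov section of $\bR_j$ in degrees below $2j$ is the stated wedge, and $\Phi$ is an isomorphism on $\pi_j$.

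By (A2), the homotopy groups of the cofiber of $v\co\bR_{l+1}\to\bR_l$ are the Bredon homology groups $\widetilde H_m(S^{l\rho};\underline\Z)$, which vanish for $m>2l$. Hence, for $l\geq0$, this map is bijective on $\pi_m$ for $m>2l$ and injective for $m=2l$. It follows that $v^j\co\bR_j\to ko$ is an isomorphism on $\pi_m$ for $m\geq2j-1$. This identifies the $(2j-1)$--connected cover of $\bR_j$ with $ko\langle2j\rangle$. The vanishing statement follows by induction over the cells of $Y$, since the underlying spectrum $\Sigma^{2j}ku$ is also $(j-1)$--connected.

(2) By the proof of (1), $v$ identifies $\bR_1$ with $ko\langle1\rangle$. The map $v\co\bR_2\to\bR_1$ is bijective on $\pi_m$ for $m\geq3$, and on $\pi_2$ it is an injection $\Z/2\to\Z/2$. So $v^2$ identifies $\bR_2$ with $ko\langle2\rangle$. Thus $R^1(X)=[X,BO]$ and $R^2(X)=[X,BSO]$. The latter is the kernel of $w_1$, because $BO\simeq BSO\times\RP^\infty$ as spaces. Since $\Phi$ is non-zero on the bottom homotopy groups, it is given by the unique non-zero classes of $H^1(BO;\F_2)$ and $H^2(BSO;\F_2)$.

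(3) By (1), the homotopy groups of the fiber of $\Phi\co\bR_j\to\Sigma^jH\F_2$ are those of $ko\langle2j\rangle$, together with copies of $\Z/2$ in the degrees $j+4i$ with $0<4i<j$. The latter degrees are at least $9$. As $2j\geq6$ and $\pi_6(ko)=\pi_7(ko)=0$, the fiber is $7$--connected, which proves the claim.
\end{proof}

\end{document}
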